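\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}

\title{{\bf Global bifurcation and symmetry breaking}\\
{\bf for elastic curves with modulated stiffness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study closed planar elastic curves whose stiffness depends on a density of prescribed mass. As the diffusivity of the density decreases, equilibria are known to bifurcate locally from the homogeneous circle. We prove that, for every $C^2$ stiffness with a positive lower bound, each branch with $j$-fold symmetry, $j\ge2$, continues to zero diffusivity and consists of strictly convex curves. The branch of the first mode does the same under a weak condition at infinity. The branches with $j\ge3$ are unstable along their whole length. We also treat the double eigenvalues and establish a secondary bifurcation that had been observed numerically. Finally, we show that all minimizers are strictly convex and determine their possible symmetry groups. There are exactly four, one of which is the trivial group.
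\end{abstract}

\par\emph{MSC 2020: } 34C23, 35B32, 47J15, 74G65, 74K10

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The rigidity of a biological membrane depends on its composition, which in turn rearranges in response to curvature. A one-dimensional model for this interplay, in the spirit of \textsc{Canham} \cite{Canham} and \textsc{Helfrich} \cite{Helfrich}, was introduced by \textsc{Brazda, Jankowiak, Schmeiser, \& Stefanelli} \cite{BJSS}. A closed planar curve $\gamma$ of length $2\pi$ and rotation index one carries a density $\rho$ of mass $2\pi$, and has the energy
\begin{equation}\label{eq:E}
E_\mu=\frac12\int_\gamma\big(\beta(\rho)\,\kappa^2+\mu\,\dot\rho^2\big)\dd s .
\end{equation}
Here $\kappa$ is the curvature, $\mu>0$ is the \emph{diffusivity}, and the \emph{stiffness} satisfies
\begin{equation}\label{eq:beta}
\beta\in C^2(\RR),\qquad \inf\beta>0 .
\end{equation}
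We normalize $\beta(1)=1$ by rescaling the energy, and set $m=\beta'(1)$, $h=\beta''(1)$.

It is shown in \cite{BJSS} that minimizers exist, and that the homogeneous circle is the only one for large $\mu$. The main result there concerns the bifurcations from the circle, which take place at the positive values among
\begin{equation}\label{eq:muj}
\mu_1=-\frac h2,\qquad \mu_j=\frac1{j^2}\Big(m^2-\frac h2\Big),\quad j\ge2 .
\end{equation}
At simple eigenvalues, and for a stiffness which is quadratic up to an error of order five, the direction and the energy of the branches are computed for small amplitudes. Larger amplitudes are explored numerically. Three questions are left aside: the double eigenvalues $\mu_1=\mu_j$, the stability along the branches, and the origin of a further branch which the computations show splitting off from the branch $j=2$.

The gradient flow of \eqref{eq:E} was subsequently studied by \textsc{Dall'Acqua, Langer, \& Rupp} \cite{DLR} and by \textsc{Dall'Acqua, Jankowiak, Langer, \& Rupp} \cite{DJLR}. The latter paper proves that the flow preserves convexity and symmetry, and gives conditions for critical points to be homogeneous. Curves with a prescribed variable stiffness are considered by \textsc{Hafner \& Bickel} \cite{HB} and \textsc{Gross, Pinkall, \& Wahl} \cite{GPW}, and a model coupling the density to a spontaneous curvature by \textsc{Wang, Adhikari, \& Cates} \cite{WAC}. For two-phase vesicles, \textsc{Healey \& Dharmavaram} \cite{HD} obtained global symmetry-breaking branches by degree theory in spaces of symmetric functions, a strategy which we also follow. To our knowledge, no global description of the branches of \eqref{eq:E} has been given so far.

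Our main result, Theorem \ref{thm:global}, provides such a description. Under \eqref{eq:beta} alone, \emph{the branch starting at $\mu_j>0$, $j\ge2$, covers the whole range $0<\mu\le\mu_j$}. It keeps its exact symmetry and consists of strictly convex curves. The branch $j=1$ also reaches $\mu=0$, under a condition at infinity which holds whenever $1/\beta$ is uniformly continuous. The key point is to exclude that the density blows up at a positive value of $\mu$. We do so without growth assumptions, by using the connectedness of the branch.

We then turn to the three questions above. At every double eigenvalue, states with a single mirror symmetry bifurcate in addition to the $j$-fold symmetric ones (Proposition \ref{prop:double}). Every nontrivial critical point with $j$-fold symmetry has Morse index at least $2j-4$ (Theorem \ref{thm:index}). Hence the branches $j\ge3$ never contain a local minimizer, even when they are supercritical. The secondary bifurcation does occur for a class of stiffnesses which contains every quadratic one that satisfies \eqref{eq:beta} and has a positive bifurcation value (Theorem \ref{thm:secondary}).

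All these branches have an axis of symmetry, and one may expect the same of minimizers. This turns out to be false. Minimizers are always strictly convex (Proposition \ref{prop:convex}), but \emph{exactly four symmetry groups occur}: that of the circle, that of an ellipse, a single reflection, and the trivial group (Theorem \ref{thm:groups}).

The paper is organized as follows. Section \ref{sec:setting} collects the equations and the second variation. Convexity and its consequences are the subject of Section \ref{sec:convex}. Section \ref{sec:bif} contains the global bifurcation analysis and the instability result. The secondary bifurcation is established in Section \ref{sec:secondary}, and the symmetry of minimizers is classified in Section \ref{sec:groups}. Section \ref{sec:conclusion} lists what remains open.

\section{Mathematical setting}\label{sec:setting}

Assumption \eqref{eq:beta} is in force throughout. We mostly work with the \emph{compliance}
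\[
w:=1/\beta,\qquad w_*:=\sup w<\infty,\qquad w(1)=1,\quad w'(1)=-m,\quad w''(1)=2m^2-h .
\]
Integrals without limits are taken with respect to arc-length $s$ over $\TT=\RR/2\pi\mathbb Z$, and $\langle\cdot\rangle$ is the mean value. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Critical points and their symmetries}

We write $\dot\gamma=(\cos\theta,\sin\theta)$, so that $\kappa=\dot\theta$. A \emph{state} is a pair $(\rho,\theta)$ with
\begin{equation}\label{eq:adm}
\rho,\ \theta-s\in H^1(\TT),\qquad \theta(0)=0,\qquad \langle\rho\rangle=1,\qquad \int e^{i\theta}=0 .
\end{equation}
It is equivalently described by $(\rho,\kappa)\in H^1\times L^2$. The \emph{trivial state} is $\rho=\kappa=1$. In terms of the \emph{bending moment} $M=\beta(\rho)\kappa$, the Euler-Lagrange equations of \cite{BJSS} read
\begin{align}
\mu\ddot\rho+\tfrac12M^2w'(\rho)&=\lambda_\rho,\label{eq:ELrho}\\
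\dot\theta=Mw(\rho),\qquad \dot M&=-\lambda_x\sin\theta+\lambda_y\cos\theta ,\label{eq:ELtheta}
\end{align}
with real multipliers $\lambda_\rho,\lambda_x,\lambda_y$. At a critical point we have $M\in C^1(\TT)$ and $\rho\in C^3(\TT)$. By \eqref{eq:ELtheta}, $M$ is the restriction to the curve of an affine function on the plane, as is well known for rods, cf.\ \cite{HB}. We always write $a=\min\rho$ and $b=\max\rho$.

The group $O(2)$ acts on $\TT$ by $s\mapsto\pm s+s_0$. The \emph{symmetry group} of a state consists of those elements which leave both $\rho$ and $\kappa$ invariant. They correspond to the Euclidean isometries preserving the curve together with its density. We denote by $D_j$ any dihedral subgroup of order $2j$, so that $D_1$ is generated by one reflection. The vanishing of $\lambda_x,\lambda_y$ in the next lemma is also used in \cite{DJLR}.

\begin{lemma}[Rotational symmetry]\label{lem:rot}
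Let a nontrivial critical point be invariant under a shift other than the identity. Then $M$ is constant and the symmetry group is $D_j$ for some $j\ge2$. The function $\dot\rho$ has exactly $2j$ zeros, all simple, and
\begin{equation}\label{eq:chord}
\mu\dot\rho^2=M^2\big(\ell(\rho)-w(\rho)\big),
\end{equation}
where $\ell$ is the affine function which agrees with $w$ at $a$ and $b$.
\end{lemma}

\begin{proof}
The state is invariant under a shift by $2\pi/n$ with $n\ge2$, and this shift adds $2\pi/n$ to $\theta$. As $\dot M$ is invariant and $\theta$ takes all values, \eqref{eq:ELtheta} gives $\lambda_x=\lambda_y=0$. Hence $M$ is constant, $\kappa=Mw(\rho)$, and $\rho$ is a nonconstant periodic solution of the autonomous equation \eqref{eq:ELrho}. Such a solution has two critical points in each minimal period $2\pi/j$. They are nondegenerate, and $\rho$ is even about each of them. The first integral of \eqref{eq:ELrho} is \eqref{eq:chord}.
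\end{proof}

\subsection{The second variation}

At a critical point with constant $M$, the second variation is
\begin{equation}\label{eq:Q}
Q(\phi,\psi)=Q_0(\phi)+\int\beta(\rho)\big(\dot\psi-Mw'(\rho)\phi\big)^2,\qquad
Q_0(\phi)=\int\Big(\mu\dot\phi^2-\tfrac12M^2w''(\rho)\phi^2\Big).
\end{equation}
It acts on variations $\phi,\psi\in H^1(\TT)$ of $\rho,\theta$ with $\int\phi=0$, $\psi(0)=0$, and $\int\psi e^{i\theta}=0$. The \emph{Morse index} is the largest dimension of a subspace on which $Q$ is negative definite. A critical point with positive index is called \emph{unstable}, and is not a local minimizer. The operator associated with $Q_0$ is
\[
L=-\mu\,\partial_s^2-\tfrac12M^2w''(\rho),\qquad\text{and}\qquad L\dot\rho=0 .
\]

Near the trivial state we use the following chart. Let $\Pi$ be the projection onto the Fourier modes $\cos ns,\sin ns$ with $n\ge2$. The derivative of $\kappa\mapsto\int\exp(i\int_0^s\kappa)$ at $\kappa=1$, in a direction $\delta\kappa$ of mean zero, is $-\int e^{is}\delta\kappa$. By the Implicit Function Theorem, closedness determines the first mode of $\kappa$ as a smooth function of $k=\Pi\kappa$, of size $O(\|k\|^2)$. Nearby states are thus parametrized by
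\[
u=(r,k)\in H^1\times L^2,\qquad r=\rho-1,\quad k=\Pi\kappa ,
\]
and this chart commutes with the action of $O(2)$. In it, $E_\mu$ is of class $C^2$, with Hessian at $u=0$ given by
\begin{equation}\label{eq:hess}
\Q_\mu(u)=\int\Big(k^2+2mrk+\frac h2r^2+\mu\dot r^2\Big)=\|k+m\Pi r\|_{L^2}^2+\sum_{n\ge1}n^2(\mu-\mu_n)\|r_n\|_{L^2}^2 ,
\end{equation}
where $r_n$ is the $n$-th mode of $r$. Let $\N$ be the span of the modes with $\mu_n=\mu$, and $\PP$ the projection onto $\N$. The kernel of $\Q_\mu$ consists of the vectors $\hat p=(p,-m\Pi p)$ with $p\in\N$. On the subspace $\{\PP r=0\}$ the Hessian is invertible, and it is coercive there if $\mu\ge\mu_n$ for all $n$.

\section{Convexity and a priori estimates}\label{sec:convex}

We call a critical point \emph{strictly convex} if $\kappa>0$. Its curve is then an embedded oval.

\begin{lemma}[Zeros of the moment]\label{lem:simple}
Let $\rho$ be continuous and let $(\theta,M)$ solve \eqref{eq:ELtheta} with nonconstant $\theta$. Then all zeros of $M$ are simple.
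\end{lemma}

\begin{proof}
If $M(s_0)=\dot M(s_0)=0$, then the constant pair $(\theta(s_0),0)$ solves the same initial value problem.
\end{proof}

The next proof uses the classical reflection of an arc across a double tangent. See \textsc{Sallee} \cite{Sallee} for the related stretching of closed curves into convex ones, and \textsc{Miura \& Yoshizawa} \cite{MY} for cut-and-paste arguments for elasticae.

\begin{prop}[Convexity of minimizers]\label{prop:convex}
Every minimizer of $E_\mu$ is strictly convex.
\end{prop}

\begin{proof}
Fix $\rho$ and minimize $\int\beta(\rho)\kappa^2$ among all arc-length parametrized curves in $H^2(\TT)^2$, of arbitrary rotation index. A minimizer $\gamma$ exists by the Direct Method. It satisfies \eqref{eq:ELtheta} with $M\in C^1(\TT)$.

Suppose that a line is tangent to $\gamma$ at two different parameters $s_1,s_2\in\TT$. Reflecting one of the arcs between them across the line gives another minimizer. Its moment is $-M$ on this arc and $M$ on the other. Since both moments are $C^1$, we get $M(s_1)=\dot M(s_1)=0$, contradicting Lemma \ref{lem:simple}.

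Consequently, for every unit vector $\nu$, the function $\gamma\cdot\nu$ is maximal at a unique parameter $s(\nu)$, which depends continuously on $\nu$. The map $\nu\mapsto s(\nu)$ is injective, because $\nu$ is normal to $\gamma$ at $s(\nu)$ and $\gamma$ does not lie in a line. It is therefore a homeomorphism onto $\TT$, whose inverse is a unit normal field. Thus $\theta$ is strictly monotone with total increment $\pm2\pi$. So $M$ does not change sign, and by Lemma \ref{lem:simple} it does not vanish.

Up to an isometry, $\gamma$ has rotation index one. Hence the minimizers with rotation index one also solve the larger problem, and they have $\kappa>0$.
\end{proof}

\begin{lemma}[Estimates for convex critical points]\label{lem:apriori}
Consider a strictly convex critical point. Let $K=\max M=M(s^*)$ and $J=\{M\ge K/2\}$.
\begin{enumerate}[(i)]
\item We have $|J|\ge\pi/2$, $K\int_Jw(\rho)\dd s\le4\pi$, $|(\lambda_x,\lambda_y)|\le w_*K^2$, and $\mu\dot\rho^2\le w_*K^2$.
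\item For every $R>0$ there is $C(R,\beta)$ such that $\min\{1-a,b-1\}\le R$ implies $K\le C(R,\beta)$.
\item If $\lambda_\rho\le0$, then
\[
w'(a)\le0,\qquad w\le w(a)\ \text{ on }[a,\rho(s^*)],\qquad \int_a^{\rho(s)}w(z)\dd z\le4\pi\sqrt{w_*/\mu}\quad\text{for } s\in J .
\]
\item If $\lambda_\rho\ge0$, then
\[
w'(b)\ge0,\qquad w\le w(b)\ \text{ on }[\rho(s^*),b],\qquad \int_{\rho(s)}^bw(z)\dd z\le4\pi\sqrt{w_*/\mu}\quad\text{for } s\in J .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The moment extends to a positive affine function on the convex body $B$ bounded by $\gamma$. In particular, it is monotone on the two arcs joining its extrema, and $J$ is connected. The part of $B$ where $M\ge K/2$ is convex and has perimeter at most $2|J|$. It contains $\frac12(B+\gamma(s^*))$, which has perimeter $\pi$. Thus $|J|\ge\pi/2$. The second bound in (i) follows from $\int Mw(\rho)=2\pi$. The third follows from $\kappa\le w_*K$, since
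\[
2K\ge\int|\dot M|=\int_0^{2\pi}\frac{|\dot M|}{\kappa}\dd\theta\ge\frac{4|(\lambda_x,\lambda_y)|}{w_*K}.
\]
In (ii) we have $\int|\rho-1|\le4\pi R$. Hence $|\rho-1|\le16R$ on a subset of $J$ of measure at least $\pi/4$, and the second bound in (i) applies.

The substitution $\rho\to2-\rho$, $\beta\to\beta(2-\cdot)$ changes the sign of $\lambda_\rho$. So it remains to prove (iii) and the bound on $\dot\rho$ for $\lambda_\rho\le0$. Let $\rho(s_a)=a$. Evaluating \eqref{eq:ELrho} at $s_a$ gives $w'(a)\le0$. By \eqref{eq:ELrho}, the derivative of $\mu\dot\rho^2+M^2w(\rho)-2\lambda_\rho\rho$ is $w(\rho)\frac{\mathrm d}{\mathrm ds}M^2$. Therefore, along any path from $s_a$ to $s$,
\begin{equation}\label{eq:path}
\mu\dot\rho(s)^2+M(s)^2w(\rho(s))\le M(s_a)^2w(a)+\int_{s_a}^sw(\rho)\dd(M^2).
\end{equation}
Let $I$ be an arc from $s_a$ to $s^*$ along which $M$ is nondecreasing, and let $\omega=\max_Iw(\rho)$. At a point where this maximum is attained, \eqref{eq:path} gives
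\[
M(s)^2\omega\le M(s_a)^2w(a)+\omega\big(M(s)^2-M(s_a)^2\big),
\]
that is, $\omega\le w(a)$. This is the second claim in (iii).

Moreover, \eqref{eq:path} gives $\mu\dot\rho^2\le w_*M^2$ on $I$. Any other point can be reached from $s^*$ along an arc where $M$ is nonincreasing, so that $\mu\dot\rho^2\le w_*K^2$ everywhere. On the connected set $I\cup J$ we thus have
\[
w(\rho)|\dot\rho|\le2\sqrt{w_*/\mu}\;Mw(\rho)=2\sqrt{w_*/\mu}\;\kappa ,
\]
and integration completes the proof.
\end{proof}

\section{Global bifurcation analysis}\label{sec:bif}

\subsection{Fixed point formulation and linearization}

For $j\ge1$, let $X_j$ be the Banach space of triples $v=(r,\vartheta,\lambda)$ of the following kind. The functions $r$ and $\vartheta$ are continuous and $2\pi/j$-periodic, $r$ is even with mean zero, and $\vartheta$ is odd. The number $\lambda$ is real, and $\lambda=0$ if $j\ge2$. Given $v$, set
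\[
\rho=1+r,\qquad\theta=s+\vartheta,\qquad M(s)=M_0-\lambda\int_0^s\sin\theta ,
\]
where $M_0$ is determined by $\int Mw(\rho)=2\pi$. Let $Gf$ be the periodic solution of $-\ddot g=f-\langle f\rangle$ with mean zero. For $t\in\RR$ define
\[
T(t,v)=\Big(\frac t2\,G\big[M^2w'(\rho)\big],\ \int_0^s\big(Mw(\rho)-1\big),\ \lambda+\int\cos\theta\Big).
\]
The map $T\colon\RR\times X_j\to X_j$ is continuous and compact. For $t=1/\mu>0$, its fixed points are exactly the critical points with even and $2\pi/j$-periodic $\rho$ and $\kappa$. They have $(\lambda_x,\lambda_y)=(\lambda,0)$.

The derivative of $T(t,\cdot)$ at $v=0$ is $T_0+tT_1$, where
\[
T_0v=\Big(0,\ \int_0^s(\lambda\cos s'-mr)\dd s',\ \lambda-\int\vartheta\sin s\Big),\qquad
T_1v=\Big(G\big[(m^2-\tfrac h2)r-m\lambda\cos s\big],\,0,\,0\Big).
\]
The operator $I-T_0$ is injective, hence invertible. The vector $\iota r:=(I-T_0)^{-1}(r,0,0)$ has first component $r$ and third component $\frac m\pi\int r\cos s$. So the compact operator $S=(I-T_0)^{-1}T_1$ has its range in that of $\iota$, and
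\[
S\,\iota\cos ns=\mu_n\,\iota\cos ns\qquad\text{for } n\in j\mathbb N=\{j,2j,\dots\}.
\]
The nonzero eigenvalues of $S$ are therefore the nonzero numbers $\mu_n$, $n\in j\mathbb N$. They are algebraically simple unless $j=1$ and $\mu_1=\mu_n$ for some $n\ge2$. The fixed point equation takes the form $v=tSv+H(t,v)$, where $H$ is compact, continuous, and $o(\|v\|)$ locally uniformly in $t$.

Let $\Sigma_j\subset\RR\times X_j$ consist of all solutions with $v\ne0$, together with the points $(1/\mu_n,0)$ for $n\in j\mathbb N$, $\mu_n\neq0$. This set is closed and its bounded closed subsets are compact. For $\mu_j>0$, the \emph{branch} $\C_j$ is the connected component of $(1/\mu_j,0)$ in $\Sigma_j$. The theorem of \textsc{Rabinowitz} \cite[Theorem 1.3]{Rab} states that, if the eigenvalue $\mu_j$ has odd algebraic multiplicity, then $\C_j$ is unbounded or contains a second point $(t,0)$.

\subsection{Global branches}

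\begin{theorem}[Global branches]\label{thm:global}
Let $j\ge1$ and $\mu_j>0$. Then $t>0$ on $\C_j$, and all elements of $\C_j$ are strictly convex critical points of $E_\mu$, $\mu=1/t$.
\begin{enumerate}[(i)]
\item If $j\ge2$, then $\C_j$ contains an element for every $\mu\in(0,\mu_j]$. All its elements except the bifurcation point have symmetry group exactly $D_j$. Moreover, $\C_j$ is the image of $\C_2$ under
\[
(\mu,\rho,\kappa)\mapsto\big(4\mu/j^2,\ \rho(js/2),\ \kappa(js/2)\big).
\]
\item The branch $\C_1$ contains an element for every $\mu\in(0,\mu_1]$, provided that
\begin{equation}\label{eq:H}
\int_\RR w(z)\dd z=\infty\qquad\text{or}\qquad\limsup_{|z|\to\infty}w(z)<w_* .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item No condition such as $\mu_1\ne\mu_j$ is needed, and the direction of the local bifurcation is irrelevant. A subcritical branch necessarily turns back.
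\item Condition \eqref{eq:H} holds if $\beta$ is bounded on a half-line, if $\beta\to\infty$ at both ends, or if $w$ is uniformly continuous. It fails only if $w$ is integrable and nevertheless has peaks of nearly maximal height arbitrarily far out.
\item Some branches computed in \cite{BJSS} seem to run to large values of $\mu$. They belong to stiffnesses with zeros, which violate \eqref{eq:beta}.
\end{enumerate}
\end{remark}

\begin{proof}
\emph{Step 1: Convexity.} The function $\min M$ is continuous on $\C_j$, equals $1$ at the bifurcation point, and never vanishes by Lemma \ref{lem:simple}. Hence $M>0$ on $\C_j$.

An element with $t=0$ would have $\rho=1$ and $\dot\theta^2=c_0+2\lambda\cos\theta$ for some constant $c_0$. Closedness then reads
\[
\int_0^{2\pi}\frac{\cos\theta}{\sqrt{c_0+2\lambda\cos\theta}}\dd\theta=0,
\]
which forces $\lambda=0$ and $v=0$. As $(0,0)\notin\Sigma_j$, we have $t>0$ on $\C_j$.

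\emph{Step 2: Reduction to unbounded branches.} Let $j\ge2$. At the nontrivial elements of $\C_j$, the zeros of $\dot\rho$ are simple by Lemma \ref{lem:rot}. Since $\rho$ varies continuously in $C^2$, their number is locally constant. Along nontrivial solutions tending to $(1/\mu_n,0)$, the quotient $v/\|v\|$ accumulates only at eigenvectors of $S$. By \eqref{eq:ELrho}, $r/\|r\|_\infty$ then accumulates in $C^2$ only at $\pm\cos ns$, so that $\dot\rho$ has $2n$ zeros. Assign the value $2n$ to the point $(1/\mu_n,0)$. The number of zeros is then locally constant on $\C_j$, and hence equal to $2j$.

It follows that the symmetry group is $D_j$, that $\C_j$ contains no second trivial point, and that $\C_j$ is unbounded. The scaling in (i) is a homeomorphism of $\Sigma_2$ onto $\Sigma_j$, because $M$ is constant and closedness is automatic.

Let now $j=1$. If $\C_1$ contains a point $(1/\mu_n,0)$ with $n\ge2$, then it contains $\C_n$, and (ii) follows from (i). Otherwise $\mu_1$ is simple and $\C_1$ is unbounded.

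It remains to show that $t$ is unbounded on an unbounded branch $\C_j$. Assume by contradiction that $t\le t_*$ on it. By Lemma \ref{lem:apriori}(i), the sets $\C_j\cap\{K\le n\}$ are compact, so $K$ is unbounded. By Lemma \ref{lem:apriori}(ii), $K\to\infty$ forces both $a\to-\infty$ and $b\to\infty$.

\emph{Step 3: Condition \eqref{eq:H} holds also if $j\ge2$.} By connectedness, every number larger than $1$ is the maximal density $b$ of some element of $\C_j$. Likewise, every number smaller than $1$ is a minimal density $a$. From \eqref{eq:chord} we have $\ell\ge w$ on $[a,b]$, whence
\[
w'(a)\le\ell'\le w'(b),\qquad|\ell'|\le\frac{w_*}{b-a}.
\]
Consequently, $w'\ge-w_*$ on $[2,\infty)$ and $w'\le w_*$ on $(-\infty,0]$. This gives $\int_z^\infty w\ge w(z)^2/(2w_*)$ for $z\ge2$, and a similar bound for $z\le0$. If $w$ is integrable, it therefore tends to zero at both ends. This proves \eqref{eq:H}.

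\emph{Step 4: The multiplier $\lambda_\rho$ does not vanish for large $K$.} At an element with $\lambda_\rho=0$, both (iii) and (iv) of Lemma \ref{lem:apriori} apply. They give
\[
\int_a^bw(z)\dd z\le8\pi\sqrt{w_*t_*},\qquad\max_{[a,b]}w=\max\{w(a),w(b)\}.
\]
By \eqref{eq:H}, one of these relations fails as soon as $-a$ and $b$ are both large. So there is $K_0>1$ such that $\lambda_\rho\ne0$ on $\C_j\cap\{K\ge K_0\}$.

\emph{Step 5: The contradiction.} For every integer $n>K_0$, the compact set $\C_j\cap\{K_0\le K\le n\}$ has a connected subset $Y_n$ which meets both $\{K=K_0\}$ and $\{K=n\}$. Indeed, by the separation lemma of \textsc{Whyburn} \cite[Chapter I]{Whyburn}, it would otherwise split into two disjoint compact sets, each containing one of these level sets. This would disconnect $\C_j$.

The continuous function $\lambda_\rho$ has a fixed sign on $Y_n$. We may assume that it is negative for infinitely many $n$, the other case being symmetric, and we consider only these $n$. On $\{K=K_0\}$ we have $a\ge-R$ for some $R$. At a point of $Y_n$ with $K=n$ we have $a=a_n\to-\infty$. Thus $a$ takes all values in $[a_n,-R]$ on $Y_n$, and Lemma \ref{lem:apriori}(iii) shows that $w'\le0$ on $(-\infty,-R]$. In particular, $w\ge c>0$ on $(-\infty,1]$.

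Consider again the point of $Y_n$ with $K=n$. For large $n$, the integral bound in Lemma \ref{lem:apriori}(iii) now implies $\rho\le1$ on $J$. Lemma \ref{lem:apriori}(i) then gives $nc\pi/2\le4\pi$, which is false for large $n$.
\end{proof}

\subsection{Double eigenvalues}

If $\mu_1=\mu_j$, then $\C_1$ contains $\C_j$. The next result shows that solutions of lower symmetry bifurcate as well, with no nondegeneracy assumption. As in \textsc{B\"ohme} \cite{Bohme}, the idea is to regard $\mu$ as a Lagrange multiplier.

\begin{prop}[Mixed modes]\label{prop:double}
Let $\mu_1=\mu_j>0$ for some $j\ge2$. Then there are critical points with symmetry group exactly $D_1$ which converge to the trivial state, and whose diffusivities converge to $\mu_1$.
\end{prop}

\begin{proof}
Let $\N$ be spanned by the modes $1$ and $j$. We perform a Lyapunov-Schmidt reduction in the chart of Section \ref{sec:setting}. For small $p\in\N$ and $\mu$ near $\mu_1$, there is a unique small $u(\mu,p)$ with $\PP r=p$ which is critical in the directions $\{\PP r=0\}$. The map $u$ is $C^1$ and equivariant. By \eqref{eq:hess} and the differentiated equation for $u$, it satisfies $u(\mu,0)=0$, $\partial_pu(\mu,0)p=\hat p$, and $\partial_\mu u=O(\|p\|)$.

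The function $f(\mu,p)=E_\mu(u(\mu,p))$ is $C^2$, with $f_\mu=\frac12\int\dot r^2$. By equivariance, critical points of its restriction to even $p$ give critical points of $E_\mu$. Write
\[
p=R\big(\sin\alpha\,\cos s+j^{-1}\cos\alpha\,\cos js\big).
\]
By \eqref{eq:hess}, as $R\downarrow0$ we have, uniformly in $\alpha$ and $\mu$,
\[
f_R/R=\pi(\mu-\mu_1)+o(1),\qquad f_{RR}=\pi(\mu-\mu_1)+o(1),\qquad f_{\mu R}=\pi R+o(R),\qquad f_{\mu\mu}=O(R^2).
\]
So the equation $f_R=0$ defines a $C^1$ function $\mu(R,\alpha)$ for small $R>0$, with $\mu\to\mu_1$ and $R\mu_R\to0$. On this surface, the total derivative of $f_\mu$ with respect to $R$ is $\pi R+o(R)>0$. For small $\delta>0$, the equation $f_\mu=\delta$ therefore defines a $C^1$ curve $R(\alpha)$. Along this curve,
\[
\frac{\mathrm d}{\mathrm d\alpha}(f-\mu\delta)=f_\alpha .
\]
The states at $\alpha=0$ and $\alpha=\pi$ differ by the shift $\pi/j$, so $f-\mu\delta$ has the same value at both. Rolle's Theorem gives $\alpha\in(0,\pi)$ with $f_\alpha=0$. The corresponding critical point is even and the first mode of its density is nonzero. Its group is thus $D_1$, and it remains to let $\delta\to0$.
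\end{proof}

\subsection{Stability along the branches}

For constant $M$, equation \eqref{eq:ELrho} is the stationary Cahn-Hilliard equation with potential $-w$. Its nonmonotone solutions on an interval are unstable by a result of \textsc{Carr, Gurtin, \& Slemrod} \cite{CGS}. We adapt this nodal argument. The closedness of the curve removes at most two unstable directions.

\begin{theorem}[Morse index]\label{thm:index}
A critical point with symmetry group $D_j$, $j\ge2$, has Morse index between $2j-4$ and $2j$. In particular, it is unstable if $j\ge3$.
\end{theorem}

\begin{proof}
On each of its $2j$ nodal intervals $I$, the function $\dot\rho$ is a first Dirichlet eigenfunction of $L$, with eigenvalue zero. Hence $Q\ge Q_0\ge0$ whenever $\phi$ vanishes at the zeros of $\dot\rho$. This gives the upper bound.

The form $Q_0$ vanishes on the space $V$ spanned by the $2j$ functions $\dot\rho\,\mathbf 1_I$. Let $H_0$ be the space of all $\phi$ with $\sum_{n=1}^j\phi(\cdot+2\pi n/j)=0$. It is invariant under $L$, and $\dim(V\cap H_0)=2j-2$.

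Suppose that $\phi\in V\cap H_0$ is orthogonal to the negative spectral subspace $H_-$ of $L$ on $H_0$. Then $Q_0(\phi)=0$ implies $L\phi=0$, so that $\phi\in C^1$. Since the zeros of $\dot\rho$ are simple, $\phi$ is a multiple of $\dot\rho$. But $\dot\rho\notin H_0$, and so $\phi=0$. This shows that $\dim H_-\ge2j-2$.

Every $\phi\in H_-$ satisfies $\int\phi=\int w'(\rho)\phi=0$. Therefore $\psi=\int_0^sMw'(\rho)\phi$ is periodic, and $Q(\phi,\psi)=Q_0(\phi)<0$ for $\phi\ne0$ by \eqref{eq:Q}. The remaining constraint $\int\psi e^{i\theta}=0$ imposes two real linear conditions.
\end{proof}

\section{Secondary bifurcation}\label{sec:secondary}

In this section we assume that there are $z_0<z_1<1$ such that
\begin{equation}\label{eq:S}
w(z_0)=w_*,\qquad w''<0\ \text{ on }(z_0,z_1),\qquad w''>0\ \text{ on }(z_1,\infty).
\end{equation}
Then $\mu_2=w''(1)/8>0$. Being bounded, $w$ is strictly decreasing on $[z_0,\infty)$, and convexity gives $zw'(z)\to0$ as $z\to\infty$.

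\begin{theorem}[Loss of central symmetry]\label{thm:secondary}
Assume \eqref{eq:S} and $\mu_1<\mu_2$.
\begin{enumerate}[(i)]
\item Some nontrivial element of $\C_2$ is a limit of critical points with symmetry group exactly $D_1$, the diffusivities converging as well.
\item For all sufficiently small $\mu$, every critical point with a rotational symmetry is unstable.
\end{enumerate}
\end{theorem}

\begin{remark}
The quadratic stiffness $\beta(1+r)=1+mr+hr^2/2$ satisfies \eqref{eq:beta} and has a positive bifurcation value exactly if $m^2/2<h<2m^2$. Up to the substitution $\rho\to2-\rho$ we have $m>0$, and then the assumptions of the theorem hold. This includes the parameters $(m,h)=(1,1.85)$ and $(1,1)$, for which the secondary branch was computed in \cite{BJSS}.
\end{remark}

\begin{proof}
We parametrize the centrally symmetric critical points by $(a,b)$. We then introduce a function $\Delta$ which changes sign among them, and show that this sign change produces a bifurcation.

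\emph{Step 1: Parametrization.} Fix $b\ge1$ and let $g(z)=w(b)-w(z)-w'(z)(b-z)$. Then $g(z_0)<0=g(b)$ and $g'(z)=-w''(z)(b-z)$. So $g$ has a unique zero $a_*(b)$ in $[z_0,b)$. It lies in $(z_0,z_1)$ and is continuous in $b$. Set
\[
\Omega=\{(a,b):\ b>1,\ a_*(b)<a<b\}.
\]
With $\sigma(z)=(w(b)-w(z))/(b-z)$, the chord $\ell$ over $[a,b]$ satisfies
\begin{equation}\label{eq:sigma}
\ell(z)-w(z)=(b-z)\big(\sigma(z)-\sigma(a)\big),\qquad\sigma'(z)=g(z)/(b-z)^2 .
\end{equation}
For $(a,b)\in\Omega$, the function $\ell-w$ is thus positive on $(a,b)$, with simple zeros at the endpoints. Conversely, if $b>1$ and $\ell-w$ has these properties, then $a\ge z_0$ because $\ell\le w_*$ on $[a,b]$, and $g(a)>0$. Hence $(a,b)\in\Omega$. Define
\[
\Theta(a,b)=\int_a^b\frac{w}{\sqrt{\ell-w}}\dd z,\qquad N(a,b)=\int_a^b\frac{z-1}{\sqrt{\ell-w}}\dd z .
\]
During one period of the oscillation \eqref{eq:chord}, the angle $\theta$ increases by $2\sqrt\mu\,\Theta$. Choose $\mu=\pi^2/(2\Theta)^2$, and choose the constant $M>0$ such that the period is $\pi$. This gives a solution of \eqref{eq:ELrho}--\eqref{eq:ELtheta} with a closed curve and with $\rho(0)=b$, $\rho(\pi/2)=a$. It has the correct mass exactly if $N=0$. Up to shifts, the set $Z=\{N=0\}\subset\Omega$ therefore parametrizes all critical points with group $D_2$.

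Clearly $N>0$ for $a\ge1$. As $a\downarrow a_*(b)$ we have $N\to-\infty$, locally uniformly in $b$. Indeed, $\ell-w$ develops a double zero at $a_*<1$, while the integral over $[z_1,b]$ stays bounded by \eqref{eq:sigma}.

If $b\downarrow1$ and $a$ stays away from $1$, then \eqref{eq:sigma} shows that the positive part of $N$ tends to zero, whereas its negative part does not. Hence $a\to1$ as $b\downarrow1$ on $Z$. In this limit, the formula $\ell-w=\frac12w''(\xi)(z-a)(b-z)$ with $\xi\in[a,b]$ gives $\mu\to\mu_2$, and the state tends to the trivial one. In summary, $\bar Z=Z\cup\{(1,1)\}$ has compact intersection with every set $\{b\le b_0\}$, and it maps continuously into $\Sigma_2$.

\emph{Step 2: The function $\Delta$.} For $(a,b)\in\Omega$, let $Y$ be the space of even functions in $H^1(\TT)$ with $\phi(s+\pi)=-\phi(s)$. They all vanish at $\pi/2$. On $[0,\pi/2]$, an element of the kernel of $L$ in $Y$ is thus a multiple of $\dot\rho$. It is zero because $\ddot\rho(0)\ne0$. Hence $L$ is invertible on $Y$. Moreover, $Q_0\ge0$ on $Y\cap\{\phi(0)=0\}$, so $Q_0$ has index at most one on $Y$. Set
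\[
y(s)=\int_s^{\pi/2}\sin\theta\in Y,\qquad f=Mw'(\rho)y\in Y,\qquad P=\int w(\rho)y^2,\qquad\Delta=P+\int fL^{-1}f .
\]
The function $\Delta$ is continuous on $\Omega$. As $b\downarrow1$ on $Z$, we have $y\to\cos s$ and $L\to-\mu_2\partial_s^2-4\mu_2$. Therefore
\begin{equation}\label{eq:small}
\Delta\to\pi\Big(1-\frac{m^2}{3\mu_2}\Big)=\pi\,\frac{\mu_1-\mu_2}{3\mu_2}<0 .
\end{equation}

\emph{Step 3: Large amplitudes.} Let $b\to\infty$ on $Z$. We write $\asymp$ for two-sided bounds with constants independent of $b$. As $\rho>z_0$ has mean one, $\rho\le2-z_0$ on at least half of $\TT$. Thus $M=1/\langle w(\rho)\rangle\asymp1$ and $\kappa\le C$. It follows that $y\ge c\cos\theta$ on $[0,\pi/2]$, and $P=M^{-1}\int y^2\dd\theta\ge c$.

Define $s_1\in(0,\pi/2)$ by $\rho(s_1)=b/2$. The mass constraint gives $s_1\le C/b$. We have $-\ell'\asymp1/b$, whereas $w'=o(1/b)$ on $[b/2,b]$. Hence
\[
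-\mu\ddot\rho=\tfrac12M^2\big(w'(\rho)-\ell'\big)\asymp1/b\qquad\text{on }[0,s_1].
\]
Integrating once and twice and comparing, we find $s_1|\dot\rho(s_1)|\asymp b$. In particular, $|\dot\rho(s_1)|\ge cb^2$.

Define $\zeta\in Y$ by $\zeta(s)=\dot\rho(\max\{s,s_1\})$ on $[0,\pi/2]$. Use $w''(\rho)>0$ on $[0,s_1]$ and $L\zeta=0$ on $(s_1,\pi/2)$ to get
\[
Q_0(\zeta)\le-4\mu\dot\rho(s_1)\ddot\rho(s_1)\le-cb .
\]
On the other hand,
\[
\Big|\int f\zeta\Big|\le C\Big(\int_a^{b/2}|w'|\dd z+s_1|\dot\rho(s_1)|\max_{[b/2,b]}|w'|\Big)\le C .
\]
So there is $b_0$ such that
\begin{equation}\label{eq:large}
Q_0(\zeta)+P^{-1}\Big(\int f\zeta\Big)^2<0\qquad\text{on }Z\cap\{b\ge b_0\}.
\end{equation}

Define $\psi$ by $\psi(0)=0$ and $\dot\psi=Mw'(\rho)\zeta-P^{-1}(\int f\zeta)\,w(\rho)y$. Then $\psi$ is periodic and odd, and $\int\psi\sin\theta=\int\dot\psi y=0$. Thus $(\zeta,\psi)$ is an admissible variation, and $Q(\zeta,\psi)$ is the left-hand side of \eqref{eq:large}. Since $\mu$ is bounded away from zero on $\bar Z\cap\{b\le b_0\}$, all critical points with group $D_2$ are unstable for small $\mu$. Together with Lemma \ref{lem:rot}, Theorem \ref{thm:index}, and \eqref{eq:hess}, this proves (ii).

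We also claim that $\Delta>0$ on $Z\cap\{b\ge b_0\}$. Otherwise $\phi=L^{-1}f$ satisfies $Q_0(\phi)\le-P$. As $Q_0$ has index at most one on $Y$ and $Q_0(\zeta)<0$, the reversed Cauchy-Schwarz inequality gives
\[
\Big(\int f\zeta\Big)^2=Q_0(\phi,\zeta)^2\ge Q_0(\phi)Q_0(\zeta)\ge-P\,Q_0(\zeta).
\]
This contradicts \eqref{eq:large}.

\emph{Step 4: Switching on the multiplier.} For $(a,b)\in\Omega$, solve \eqref{eq:ELrho}--\eqref{eq:ELtheta} with
\[
(\lambda_x,\lambda_y,\lambda_\rho)=(\lambda,0,\ell'/2),\qquad\rho(0)=b,\quad\dot\rho(0)=\theta(0)=0,\quad M(0)=1 .
\]
We require that $\dot\rho(\tau)=0$ and $\theta(\tau)=\pi$. For $\lambda=0$, this holds when $\mu=\pi^2/(2\Theta)^2$ and $\tau$ is the period of $\rho$. This solution $(\tau,\mu)$ is nondegenerate, because $\ddot\rho(\tau)\neq0$ and the angle after one period equals $2\sqrt\mu\,\Theta$. The Implicit Function Theorem gives $C^1$ functions $\tau,\mu$ of $(a,b,\lambda)$ on a neighborhood of $\Omega\times\{0\}$.

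Reflect the solution about $0$ and $\tau$, and rescale $s$ by $\tau/\pi$. The result is a solution on $\TT$ with even $\rho$, odd $\theta$, and $\lambda_x=(\tau/\pi)^2\lambda$. For $\lambda=0$ it is the solution of Step 1. It is a critical point exactly if
\[
F_1(a,b,\lambda):=\int(\rho-1)=0,\qquad F_2(a,b,\lambda):=\int\cos\theta=0 .
\]
At $\lambda=0$, the function $F_1$ is a positive multiple of $N$, and $F_2=0$.

Let $\delta$ denote $(\pi/\tau)^2\partial_\lambda$ at $\lambda=0$. Differentiating the rescaled equations gives
\[
\delta M=y+\text{const},\qquad L\,\delta\rho=Mw'(\rho)\,\delta M+\delta\mu\,\ddot\rho-\delta\lambda_\rho .
\]
Hence the $\pi$-antiperiodic part of $\delta\rho$ is $L^{-1}f$, and
\[
\delta F_2=-\int\sin\theta\;\delta\theta=-\int y\,\big(w(\rho)\,\delta M+Mw'(\rho)\,\delta\rho\big)=-\Delta .
\]
Thus $F_2/\lambda$ extends continuously to $\lambda=0$, where it is a negative multiple of $\Delta$.

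\emph{Step 5: Conclusion.} For large $n$, choose $\eta_n>0$ so small that $N<0$ on the left side of the topological square
\[
R_n=\{(a,b):\ a_*(b)+\eta_n\le a\le1,\ \ 1+1/n\le b\le b_0\}.
\]
For small $\lambda_n\ne0$, the function $F_1(\cdot,\lambda_n)$ is negative on the left side of $R_n$ and positive on the right side. Its zero set therefore contains a compact connected set $\Gamma_n$ joining the bottom to the top. This is the Leray-Schauder continuation theorem in dimension one. By \eqref{eq:small} and Step 3, $F_2(\cdot,\lambda_n)$ has opposite signs at the two ends of $\Gamma_n$ if $\lambda_n$ is small enough. So it vanishes at some $\xi_n\in\Gamma_n$.

By compactness of $R_n$, we may take $|\lambda_n|<1/n$ so small that $\Gamma_n$ lies within distance $1/n$ of $Z$, and $\xi_n$ within distance $1/n$ of $Z\cap\{\Delta=0\}$. The latter set is a compact subset of $\Omega$, again by \eqref{eq:small} and Step 3. Along a subsequence, $\xi_n\to\xi\in Z$, and $\Gamma_n$ converges in the Hausdorff distance to a connected subset of $\bar Z$ containing $(1,1)$ and $\xi$. Hence $\xi$ represents a nontrivial element of $\C_2$.

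This element is the limit of the critical points given by $(\xi_n,\lambda_n)$. These are even and have $\lambda_x\ne0$, so their group is $D_1$ by Lemma \ref{lem:rot}.
\end{proof}

\section{Symmetry of minimizers}\label{sec:groups}

Recall that minimizers exist for every $\mu>0$ \cite[Proposition 3.2]{BJSS}.

\begin{theorem}[The four symmetry groups]\label{thm:groups}
The symmetry group of a local minimizer of $E_\mu$ is $O(2)$, $D_2$, $D_1$, or trivial. Conversely, for each of these four groups there is a polynomial stiffness satisfying \eqref{eq:beta} such that all global minimizers of $E_1$ have exactly this group.
\end{theorem}

The examples are perturbations of a degenerate circle. Take $\mu=1$ and let $(m,h)$ be one of
\begin{equation}\label{eq:three}
(0,-2),\qquad(2,0),\qquad(\sqrt3,-2).
\end{equation}
Then $\mu_n\le1$ for all $n$, and $\N$ is spanned by the mode $1$, by the mode $2$, and by both, respectively. Let $W$ be a polynomial of even degree at least four, with positive leading coefficient and $W(0)=0$. Set
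\[
\beta_\eps(1+r)=1+mr+\frac h2r^2+\eps^{5/2}\,W(r/\eps).
\]
In this section, $m$ and $h$ always refer to the values in \eqref{eq:three}. Since $W(z)\ge cz^4-C$, we have $\inf\beta_\eps\to1$ as $\eps\to0$.

\begin{lemma}[Reduction to the kernel]\label{lem:reduce}
Consider minimizers for the stiffnesses $\beta_\eps$, and let $p=\PP(\rho-1)$. As $\eps\to0$, the functions $p/\eps$ are bounded, and all their accumulation points minimize $\int W$ on $\N$. For small $\eps$, every minimizer has the same symmetry group as its projection $p$.
\end{lemma}

\begin{proof}
Write $E$ for the energy. Comparison with the trivial state gives
\[
2\pi\ge2E\ge(\inf\beta_\eps)\big(2\pi+\|\kappa-1\|_{L^2}^2\big)+\|\dot\rho\|_{L^2}^2 .
\]
So minimizers tend to the trivial state, and we can use the chart $u=(r,k)$. There,
\begin{equation}\label{eq:exp}
2E-2\pi=\Q_1(u)+O(\|u\|^3)+\eps^{5/2}\int W(r/\eps)\,\kappa^2 .
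\end{equation}
Write $u=\hat p+e$, so that $\Q_1(u)\ge c\|e\|^2$. For a minimizer we obtain
\[
\|e\|^2+\eps^{-3/2}\int r^4\kappa^2\le C\|p\|^3+C\eps^{5/2}.
\]
Suppose that $x:=\|p\|/\eps\to\infty$ along a sequence. Then $e=o(\|p\|)$, and hence $\int r^4\kappa^2\ge c\|p\|^4$. This gives $x^4\le C\eps^{1/2}x^3+C$, which is absurd. Therefore $p=O(\eps)$ and $e=O(\eps^{5/4})$.

If $p/\eps\to p_*$ along a subsequence, then \eqref{eq:exp} yields
\[
\liminf\eps^{-5/2}(2E-2\pi)\ge\int W(p_*).
\]
For any $q\in\N$, the competitor $u=\eps\hat q$ has $2E-2\pi=\eps^{5/2}\int W(q)+O(\eps^3)$. Hence $p_*$ is a minimizer on $\N$.

All minimizers lie in a ball $\|u\|\le C\eps$, on which the Hessian of $E$ is $\Q_1+O(\eps^{1/2})$. For small $\eps$, the energy is thus strictly convex on each slice $\{\PP r=p\}$ of this ball, and a minimizer is determined by its projection. Since $\PP$ is equivariant, the two symmetry groups coincide.
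\end{proof}

\begin{lemma}[A potential without symmetric minimizers]\label{lem:chiral}
Let $\N$ be spanned by the modes $1$ and $2$. There is a polynomial $W$ as above such that every minimizer of $\int W$ on $\N$ has trivial symmetry group.
\end{lemma}

\begin{proof}
The elements of $\N$ with nontrivial group form the closed set $\mathcal S$ of all shifts of
\[
p=A\cos s+B\cos2s,\qquad A\ge0,\quad B\in\RR .
\]
Let $z_-=\max\{-z,0\}$. We first minimize $\langle W_0(p)\rangle$ under the constraint $|p|\le1$, where
\[
W_0(z)=-z^3-\eta\,\big(z+\tfrac12\big)_-
\]
and $\eta>0$ is small.

\emph{Step 1: Symmetric competitors.} On $\mathcal S$, the constraint reads $A+|B|\le1$. Let $d$ be the distance of $(A,B)$ from $(\frac23,\frac13)$. This point is the unique maximum point of $A^2B$ on the triangle. The maximum is nondegenerate along the edge $A+B=1$, and $A^2B$ decreases linearly towards the interior. Hence
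\[
\langle p^3\rangle=\tfrac34A^2B\le\tfrac19-cd^2 .
\]
For $B>0$, completing the square in $\cos s$ gives
\[
p\ge-B-\frac{A^2}{8B}=-\frac{A+B}2-\frac{(A-2B)^2}{8B}.
\]
Therefore $(p+\frac12)_-\le Cd^2$ for small $d$, and then, with a larger constant, on the whole triangle. Fixing $\eta\le c/C$, we get $\langle W_0(p)\rangle\ge-\frac19$ for all $p\in\mathcal S$ with $|p|\le1$.

\emph{Step 2: A better competitor.} For small $\tau>0$, let
\[
p_\tau=\tfrac23\cos s+\tfrac13\cos2s+\tau(1-\cos s)\sin s\in\N .
\]
We have the identities
\[
1-p_\tau=(1-\cos s)\big(\tfrac23(2+\cos s)-\tau\sin s\big),\qquad
p_\tau+\tfrac12=\tfrac23\big(\cos s+\tfrac12\big)^2+\tau(1-\cos s)\sin s .
\]
They show that $|p_\tau|\le1$, and that $p_\tau+\frac12\le-c\tau$ on an interval of length $c\sqrt\tau$ around $s=-2\pi/3$. By parity, $\langle p_\tau^3\rangle=\frac19+O(\tau^2)$. We can thus fix $\tau$ such that
\[
\langle W_0(p_\tau)\rangle\le-\tfrac19+C\tau^2-c\eta\tau^{3/2}<-\tfrac19 .
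\]

\emph{Step 3: Polynomial approximation.} Approximating $W_0$ uniformly on $[-1,1]$, we find a polynomial $V$ with $V(0)=0$ and
\begin{equation}\label{eq:gap}
\langle V(p_\tau)\rangle<\langle V(p)\rangle\qquad\text{for all }p\in\mathcal S\text{ with }|p|\le1 .
\end{equation}
We claim that $W(z)=V(z)+z^{2n}$ has the desired property for large $n$. Otherwise there are minimizers $q_n\in\mathcal S$ for infinitely many $n$. Comparison with $0$ gives, for $n\ge\deg V$,
\[
\langle q_n^{2n}\rangle\le-\langle V(q_n)\rangle\le C\big(1+\langle q_n^{2n}\rangle^{1/2}\big).
\]
So $\langle q_n^{2n}\rangle$ is bounded. By H\"older's inequality and $\dim\N<\infty$, a subsequence converges to some $q\in\mathcal S$ with $|q|\le1$. On the other hand,
\[
\langle V(q_n)\rangle\le\langle V(p_\tau)\rangle+\langle p_\tau^{2n}\rangle ,
\]
and the last term tends to zero because $|p_\tau|<1$ almost everywhere. The limit contradicts \eqref{eq:gap}.
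\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
A nontrivial local minimizer with a rotational symmetry has group $D_2$, by Lemma \ref{lem:rot} and Theorem \ref{thm:index}. A group containing no shift other than the identity contains at most one reflection. This proves the first statement.

The group $O(2)$ is realized by $\beta\equiv1$. For the first two pairs in \eqref{eq:three}, take $W(z)=z^4-z^2$. The minimum of $\int W$ on $\N$ is negative. By Lemma \ref{lem:reduce}, the projection $p$ of any minimizer is nonzero for small $\eps$, so the group is $D_1$ and $D_2$, respectively. For the third pair, take $W$ from Lemma \ref{lem:chiral}. Since $\mathcal S$ is closed, Lemma \ref{lem:reduce} shows that $p\notin\mathcal S$ for small $\eps$. Hence all minimizers have trivial group.
\end{proof}

In these examples the densities are uniformly close to $1$, so they remain valid if one requires $\rho\ge0$.

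\section{Conclusion}\label{sec:conclusion}

The local bifurcation diagram of \cite{BJSS} extends to a global one. For every admissible stiffness, the rotationally symmetric branches reach zero diffusivity, consist of strictly convex curves, and are rescaled copies of each other. Among them, only the branch $j=2$ can contain nontrivial local minimizers. For positive quadratic stiffnesses, this branch undergoes a secondary bifurcation and is unstable for small diffusivity. Minimizers are always strictly convex, but they may have no symmetry at all. In that case they lie on none of the branches $\C_j$, even up to shifts, and cannot be found by computations restricted to symmetric states.

Two points remain open. We do not know whether condition \eqref{eq:H} can be dropped for the branch $j=1$. Moreover, the secondary bifurcation has been established under assumption \eqref{eq:S} only, and we have not determined where the secondary branch ends.

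\begin{thebibliography}{99}

\bibitem{Bohme} R.~B\"ohme. Die L\"osung der Verzweigungsgleichungen f\"ur nichtlineare Eigenwertprobleme. \emph{Math. Z.}, 127:105--126, 1972.

\bibitem{BJSS} K.~Brazda, G.~Jankowiak, C.~Schmeiser, and U.~Stefanelli. Bifurcation of elastic curves with modulated stiffness. \emph{European J. Appl. Math.}, 34, 2023. arXiv:2011.13278.

\bibitem{Canham} P.~B. Canham. The minimum energy of bending as a possible explanation of the biconcave shape of the human red blood cell. \emph{J. Theoret. Biol.}, 26:61--81, 1970.

\bibitem{CGS} J.~Carr, M.~E. Gurtin, and M.~Slemrod. Structured phase transitions on a finite interval. \emph{Arch. Rational Mech. Anal.}, 86:317--351, 1984.

\bibitem{DJLR} A.~Dall'Acqua, G.~Jankowiak, L.~Langer, and F.~Rupp. Conservation, convergence, and computation for evolving heterogeneous elastic wires. \emph{SIAM J. Math. Anal.}, 56(4):4494--4529, 2024.

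\bibitem{DLR} A.~Dall'Acqua, L.~Langer, and F.~Rupp. A dynamic approach to heterogeneous elastic wires. \emph{J. Differential Equations}, 392:1--42, 2024.

\bibitem{GPW} O.~Gross, U.~Pinkall, and M.~Wahl. Elastic curves with variable bending stiffness. \emph{Stud. Appl. Math.}, 155(2):e70097, 2025.

\bibitem{HB} C.~Hafner and B.~Bickel. The design space of plane elastic curves. \emph{ACM Trans. Graph.}, 40(4):126, 2021.

\bibitem{HD} T.~J. Healey and S.~Dharmavaram. Symmetry-breaking global bifurcation in a surface continuum phase-field model for lipid bilayer vesicles. arXiv:1509.05074, 2015.

\bibitem{Helfrich} W.~Helfrich. Elastic properties of lipid bilayers: theory and possible experiments. \emph{Z. Naturforsch. C}, 28:693--703, 1973.

\bibitem{MY} T.~Miura and K.~Yoshizawa. General rigidity principles for stable and minimal elastic curves. \emph{J. Reine Angew. Math.}, 2024. arXiv:2301.08384.

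\bibitem{Rab} P.~H. Rabinowitz. Some global results for nonlinear eigenvalue problems. \emph{J. Funct. Anal.}, 7:487--513, 1971.

\bibitem{Sallee} G.~T. Sallee. Stretching chords of space curves. \emph{Geom. Dedicata}, 2:311--315, 1973.

\bibitem{WAC} H.~Wang, R.~Adhikari, and M.~E. Cates. Coupling between phase separation and geometry on a closed elastic curve: free energy minimization and dynamics. arXiv:2602.22977, 2026.

\bibitem{Whyburn} G.~T. Whyburn. \emph{Topological Analysis}. Princeton University Press, 1958.

\end{thebibliography}

\end{document}
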